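\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.39in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremannounce}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\LCA}{\mathsf{LCA}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Ad}{\mathsf{Ad}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
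\newcommand{\bK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[$K$-theory of locally compact modules]{$K$-theory of locally compact modules\linebreak over countable commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clausen and Braunling have determined the $K$-theory of locally compact modules over the ring of integers of a number field. We determine it for every countable commutative ring, and more generally for every countable ring which is locally finite over its centre. The answer is a homotopy limit of id\`ele class spectra, assembled from global, local and finite fields. The negative $K$-groups vanish. Countability is sharp: the formula fails for a commutative ring of cardinality $\aleph_1$. The proof replaces each module by its germ at zero, and the Eilenberg swindle by a swindle along a tower of subrings.
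\end{abstract}
\maketitle

\section{Introduction}

For a ring $R$, viewed as discrete, let $\LCA_R$ be the exact category of locally compact $R$-modules. We start from the following result.

\begin{theoremannounce}[Clausen, Braunling]
If $\cO$ is the ring of integers of a number field with $r$ real and $s$ complex places, then each localizing invariant $K$ gives a fiber sequence
\[
K(\cO)\longrightarrow K(\bR)^r\oplus K(\mathbb C)^s\longrightarrow K(\LCA_{\cO}).
\]
\end{theoremannounce}

The case $\cO=\bZ$ is \cite[Theorem 3.4]{Cl}, and the general case is the main theorem of \cite{B17}. There are now versions for number fields \cite{AB}, rings of $S$-integers \cite{B23}, orders \cite{B18,BHR1} and semisimple $\mathbb Q$-algebras \cite{BHR2}; see \cite{Ma} for a recent application. All these rings are finite over a Dedekind domain or a field.\medskip

We compute the algebraic $K$-theory of $\LCA_R$ for an arbitrary countable commutative ring $R$. It need not be finitely generated, Noetherian, reduced or of finite dimension. A \emph{place} of $R$ is a homomorphism $v\colon R\to k_v$ to a local field whose image generates a dense subfield, taken up to topological isomorphism. To a finitely generated subring $A\subseteq R$ we attach three sets:
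\begin{itemize}
\item $\Gamma(A)$, the primes $\fp$ of $R$ such that $\kappa(\fp)$ is a global field in which $A$ has infinite image;
\item $S(A)$, the places of $R$ which are unbounded on $A$;
\item $X(A)$, the maximal ideals $x$ of $A$ such that either $xR\neq R$, or $x=\{a\in A: |a|_v<1\}$ for a place $v\notin S(A)$. In the latter case $x$ is called the \emph{centre} of $v$.
\end{itemize}

\begin{theorem}\label{thm:intro}
For every countable commutative ring $R$ there is a canonical fiber sequence of algebraic $K$-theory spectra
\[
\varprojlim_A\bigoplus_{\fp\in\Gamma(A)}K(\kappa(\fp))\longrightarrow
\varprojlim_A\Big(\bigoplus_{v\in S(A)}K(k_v)\oplus\bigoplus_{x\in X(A)}\Sigma K(\kappa(x))\Big)\longrightarrow K(\LCA_R),
\]
with homotopy limits over the finitely generated subrings $A\subseteq R$. The negative $K$-groups of $\LCA_R$ vanish.
\end{theorem}

The transition maps, and the first map at each level $A$, are made of projections, base changes, residues and transfers (Proposition \ref{prop:maps}). Theorem \ref{thm:main} proves the result for all countable rings which are locally finite over their centre. This includes all rings listed above, as well as integral group rings of countable locally finite groups.

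For $R=\cO$, with fraction field $F$, the limits are attained at $A=\cO$. The first map is then $K(F)\to K(\bR)^r\oplus K(\mathbb C)^s\oplus\bigoplus_x\Sigma K(\kappa(x))$, and the localization sequence of $\cO$ gives back the sequence of Clausen and Braunling. For an algebraic extension $F/\mathbb Q$ of infinite degree the global term disappears, and we find
\begin{equation}\label{eq:infinite}
K(\LCA_{\cO_F})\simeq\bigoplus_{v\mid\infty}K(F_v)\ \oplus\ \Sigma\varprojlim_{E}\bigoplus_{x\in\operatorname{Max}\cO_E}K(\kappa(x)),
\end{equation}
where $E$ runs through the number fields in $F$.

One would like Theorem \ref{thm:intro} to hold for all commutative rings. Its first two terms always make sense, and $K(\LCA_R)$ always maps to their cofiber. However, the cardinality bound is optimal:

\begin{theorem}
For the free Boolean ring on $\aleph_1$ generators, this map is not surjective on $\pi_1$.
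\end{theorem}

This is Theorem \ref{thm:uncountable}. We do not have a substitute formula for uncountable rings. The evaluation in terms of fields uses d\'evissage and is therefore specific to $K$-theory. For an arbitrary localizing invariant we obtain a less explicit statement, Theorem \ref{thm:localizing}, which still recovers the sequence of \cite{B17}.

The earlier proofs divide out compact and discrete modules, both of which admit an Eilenberg swindle. Over a ring which is not finitely generated there are too few compact modules for this. We pass instead to an abelian category $\sG_R$ of \emph{germs} of modules, and for each $A$ we introduce a category $\sC_A$ of compact $A$-modules on whose germ all of $R$ acts. The proof rests on two facts:

\begin{theorem}
Let $R$ be a countable commutative ring.
\begin{enumerate}
\item For each $A$, the functor $\sC_A\to\sG_R$ becomes an equivalence after dividing out the germs of vector spaces over the local fields $k_v$ with $v\in S(A)$.
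\item We have $\varprojlim_A K(\sC_A)=0$.
\end{enumerate}
\end{theorem}

See Theorem \ref{thm:models} and Lemma \ref{lem:swindle}. The structure theory behind (1) is close to Cornulier's for modules over compactly generated abelian groups \cite{Co}, and the idea of minimizing an index over compact open subgroups is due to Willis \cite{Wil}. The left heart of $\LCA$, from which we build $\sG_R$, is studied in \cite{BR}. Part (2) is modelled on the $\varprojlim^1$ sequence in analytic $K$-homology \cite{KS}. Like Efimov's results on inverse limits \cite{Ef}, it depends on the compatibility of $K$-theory with products \cite{KW}.\medskip

\textit{Conventions:} $K$ is Quillen's $K$-theory spectrum and $\bK$ is its non-connective version. Localizing invariants are as in \cite{BGT}, and are applied to an exact category through its bounded derived $\infty$-category. Modules are left modules unless stated otherwise. Local fields are non-discrete and include $\bR$ and $\mathbb C$. Questions of size are settled by a universe.

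\section{The category of germs}

For a Serre subcategory $\mathsf S$ of an abelian category $\mathsf A$ we use two localization sequences. The first is the cofiber sequence $K(\mathsf S)\to K(\mathsf A)\to K(\mathsf A/\mathsf S)$ of \cite[Theorem 5]{Qu}. The second is the Verdier sequence $D^b_{\mathsf S}(\mathsf A)\to D^b(\mathsf A)\to D^b(\mathsf A/\mathsf S)$ of \cite[Theorem 3.2]{Mi}.

An exact functor $\Phi$ between abelian categories \emph{lifts subobjects} if each subobject of $\Phi X$ is $\Phi X'$ for some $X'\subseteq X$.

\begin{lemma}\label{lem:lift}
If $\Phi\colon\mathsf A\to\mathsf B$ lifts subobjects, then $\mathsf A/\ker\Phi\to\mathsf B$ is fully faithful, and its essential image is closed under subobjects and quotients. It is an equivalence if every object of $\mathsf B$ is a quotient of some $\Phi X$.
\end{lemma}

\begin{proof}
The induced functor is exact and kills no non-zero object, so it is faithful. Given $f\colon\Phi X\to\Phi Y$, lift its graph to $G\subseteq X\oplus Y$. Then $G\to X$ is invertible in $\mathsf A/\ker\Phi$, and the fraction $X\leftarrow G\to Y$ maps to $f$. The other claims follow at once.
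\end{proof}

\begin{lemma}\label{lem:dev}
Let $\mathsf B_i$ be full subcategories of an abelian category $\mathsf A$, closed under finite sums, subobjects and quotients, no two of which share a non-zero object. Suppose each object of $\mathsf A$ has a finite filtration with graded pieces in $\bigcup_i\mathsf B_i$. Then $\bigoplus_iK(\mathsf B_i)\simeq K(\mathsf A)$.
\end{lemma}

\begin{proof}
Objects of different $\mathsf B_i$ have no common non-zero subquotient. So $\bigoplus_i\mathsf B_i$ is a full subcategory of $\mathsf A$ closed under subobjects and quotients, and d\'evissage \cite[Theorem 4]{Qu} applies.
\end{proof}

The category $\LCA$ of locally compact abelian groups is quasi-abelian \cite{HS}. Let $\sH$ be its left heart (\cite[\S1.2]{Sch}, \cite[Appendix B]{BvdB}). This is an abelian category containing $\LCA$ as a full subcategory closed under subobjects and extensions, and each object of $\sH$ is a quotient of an LCA group. The embedding preserves kernels, and it preserves and reflects short exact sequences. Thus the subobjects of an LCA group $M$ in $\sH$ are the continuous injections $N\to M$ of LCA groups, closed or not.

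In particular, the discrete groups form a Serre subcategory of $\sH$. Let $\sG$ be the quotient. The image $[M]\in\sG$ of $M$ is called its \emph{germ}. A \emph{local homomorphism} from $M$ to $N$ is a continuous map which is defined and additive near $0$. Two of them are identified if they agree near $0$.

\begin{lemma}\label{lem:localhom}
Each morphism $[M]\to[N]$ determines a local homomorphism and is determined by it. This is compatible with sums and composition.
\end{lemma}

\begin{proof}
The graph of the morphism lifts to an LCA group $G$ with maps $p\colon G\to M$ and $q\colon G\to N$, where $p$ has discrete kernel and cokernel in $\sH$. This means that $p$ is a local homeomorphism. The morphism is $[q][p]^{-1}$, and we assign to it $qp^{-1}$. Local homeomorphisms are stable under pullback and composition, so such fractions have common denominators and compose in the usual way. Finally, $[q]=0$ if and only if $\ker q$ is open.
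\end{proof}

Now let $R$ be any ring. Each $M\in\LCA_R$ gives an $R$-module object $[M]$ in $\sG$.

\begin{lemma}\label{lem:retop}
Let $M\in\LCA_R$, and let $N\to M$ be a continuous injection of LCA groups such that $[N]\subseteq[M]$ is $R$-stable. Give the module $M$ the group topology in which $N$, with its own topology, is an open subgroup. Then the result $M'$ lies in $\LCA_R$, the identity $M'\to M$ is continuous, and $[M']=[N]$.
\end{lemma}

\begin{proof}
For $a\in R$ form the LCA group $N_a=\{(n,n')\in N\times N: an=n'\}$. Stability says that the first projection $N_a\to N$, which is injective, has discrete cokernel in $\sH$. So it identifies $N_a$ with an open subgroup of $N$, which $a$ maps continuously to $N$.
\end{proof}

\begin{definition}
Let $\sG_R$ be the category of $R$-module objects in $\sG$ which are quotients of $[M]$ for some $M\in\LCA_R$.
\end{definition}

By Lemma \ref{lem:retop} this class is also closed under subobjects, so $\sG_R$ is abelian.

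\begin{proposition}\label{prop:germs}
The functor $\LCA_R\to\sG_R$ induces an equivalence on $K$, and on every localizing invariant.
\end{proposition}

\begin{proof}
Let $\sH_R$ be the abelian category of $R$-module objects in $\sH$ which are quotients of objects of $\LCA_R$. In it, $\LCA_R$ is closed under subobjects and extensions, and each object has a two-term resolution by objects of $\LCA_R$. Hence the two categories have the same $K$-theory and the same bounded derived category.

By Lemmas \ref{lem:lift} and \ref{lem:retop} we have $\sH_R/\Mod(R)\simeq\sG_R$, where $\Mod(R)$ denotes the discrete modules. Free discrete modules are projective in $\LCA_R$ and hence in $\sH_R$. Therefore $D^b_{\Mod(R)}(\sH_R)\simeq D^b(\Mod(R))$. The Eilenberg swindle with direct sums kills $\Mod(R)$, and the localization sequences finish the proof.
\end{proof}

\subsection{Local fields}

From now on, $R$ is \emph{locally finite} over a central subring $Z$: each finite subset of $R$ lies in a $Z$-subalgebra which is finitely generated as a $Z$-module. If $R$ is commutative we take $Z=R$.

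A \emph{stage} is a subring $A\subseteq R$ such that $A_0:=A\cap Z$ is a finitely generated ring and $A$ is a finitely generated $A_0$-module. Stages are finitely generated Noetherian rings. Each finite subset of $R$ lies in a stage: choose a finite $Z$-subalgebra containing it, and adjoin to $\bZ$ a set of module generators, their structure constants, and the coefficients of the given elements.

Let $\Gamma(A)$ and $S(A)$ be the sets of primes and places of $Z$ which the introduction attaches to $A_0\subseteq Z$. For a homomorphism from $Z$ to a field $k$, let $\Rep_k$ be the category of $R\otimes_Zk$-modules of finite dimension over $k$. We regard the objects of
\[
\sV_A:=\bigoplus_{v\in S(A)}\Rep_{k_v}
\]
as locally compact $R$-modules. They have no non-zero compact $A_0$-submodules. Let $\Loc_A\subseteq\sG_R$ consist of the objects having a finite filtration with graded pieces $[V]$, $V\in\sV_A$.

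We shall use the following \emph{extension principle}. Let $V$ and $V'$ be LCA groups with automorphisms, both called $t$. Suppose that $t^nx\to0$ for all $x\in V$, and that $V$ has arbitrarily small $t$-stable neighbourhoods of $0$. Then a local homomorphism $f$ commuting with $t$ extends uniquely to a continuous homomorphism commuting with $t$, namely to $x\mapsto t^{-n}f(t^nx)$ with $n\gg0$.

\begin{theorem}\label{thm:structure}
Let $A$ be a stage and $M\in\LCA_R$. There is a continuous injection $M'\to M$ in $\LCA_R$ such that $M'$ has a compact open $A$-submodule and $[M]/[M']\in\Loc_A$.
\end{theorem}

\begin{proof}
(Step 1) We first show that $[V]\in\Loc_A$ for two kinds of $V\in\LCA_R$:
\begin{enumerate}
\item[(a)] $V$ is a real vector space.
\item[(b)] $V=L[1/t]$, where $L$ is a finitely generated $\bZ[[t]]$-module without $t$-torsion, $L/tL$ is finite, the $t^nL$ form a neighbourhood basis, and $t^{-1}$ is the action of an element of $A_0$.
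\end{enumerate}
Put $\Lambda=\bR$ in case (a) and $\Lambda=\bZ((t))$ in case (b). By continuity, $R$ acts $\Lambda$-linearly. In case (b), $\Lambda$-submodules are closed, because submodules of $L$ are. The index $[L:tL]$ is multiplicative in exact sequences and exceeds $1$ unless $V=0$. So in both cases $V$ has finite length over $\Lambda$, and we may assume it to be simple over $\Lambda\otimes R$.

Then $\Lambda$ acts through a residue field $k_0$. In case (b) the image $O$ of $\bZ[[t]]$ in $k_0$ embeds in $L$. It is thus a $t$-adically complete Noetherian domain with $O/tO$ finite, and $k_0=O[1/t]$ is a local field in which $\bZ[t^{\pm1}]$ is dense. In both cases, simplicity implies that the algebra $k\subseteq\End_{k_0}(V)$ generated by $k_0$ and $Z$ is a field. It is finite over $k_0$. So $Z\to k$ is a place in $S(A)$, and $V\in\Rep_k$.

(Step 2) Choose ring generators $r_1,\dots,r_m$ of $A_0$ and put $B_i=\bZ[r_1,\dots,r_i]$. We construct continuous injections
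\[
M_m\longrightarrow\cdots\longrightarrow M_0\longrightarrow M
\]
in $\LCA_R$, with all quotient germs in $\Loc_A$, such that $M_i$ is the union of its compact open $B_i$-submodules. Then $M'=M_m$ is as required, since a compact $A_0$-submodule generates a compact $A$-submodule.

As a topological group, $M$ is the product of some $\bR^n$ and a group with a compact open subgroup. Let $M_0$ be the union of all compact subgroups. It is a closed $R$-submodule and is the union of its compact open subgroups. The identity component of $M/M_0$ is an open $R$-submodule of type (a).

(Step 3) Suppose $M_i$ is given, and write $B=B_i$ and $r=r_{i+1}$. For a compact open $B$-submodule $U\subseteq M_i$ put
\[
U_n=\{u: u,ru,\dots,r^nu\in U\},\qquad U_\infty=\bigcap_nU_n.
\]
Multiplication by $r$ embeds $U_{n+1}/U_{n+2}$ in $U_n/U_{n+1}$. So $[U_n:U_{n+1}]$ is eventually equal to a constant $h(U)$. Fix $U$ with $h(U)$ minimal. If $U'\supseteq U$ is another compact open $B$-submodule, then for large $n$
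\[
[U'_{n+1}:U_{n+1}]=[U'_n:U_n]\cdot\frac{h(U)}{h(U')}\leq[U'_n:U_n].
\]
Hence the open subgroups $U'_\infty\cap U_n$ of $U'_\infty$ have bounded index. They must stabilize, and so $U_\infty$ is open in $U'_\infty$.

Let $M_{i+1}$ be the union of all $U'_\infty$, topologized so that each of them is a compact open subgroup. Every compact $B[r]$-submodule of $M_i$ lies in some $U'$, and then in $U'_\infty$. Since $B[r]$ is central, this applies to $aU'_\infty$ for any $a\in R$. Thus $M_{i+1}\in\LCA_R$.

(Step 4) Take $n$ so large that $[U_j:U_{j+1}]=h(U)$ for all $j\geq n$. Put $L_j=U_{n+j}/U_\infty$ and $L=L_0$, so that $[M_i]/[M_{i+1}]=[L]$. By compactness the $L_j$ form a neighbourhood basis of $L$. The map $r\colon L_1\to L$ is bijective on graded pieces and hence an isomorphism. Let $t\colon L\to L$ be its inverse. Then $L_j=t^jL$, so $L$ is $t$-adically complete with $L/tL$ finite, and thus finitely generated over $\bZ[[t]]$.

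Put $V=L[1/t]$. The ring $R$ acts on $[V]=[L]$, with the central element $r$ acting as $t^{-1}$. By the extension principle this action comes from a unique action on $V$. Hence $V$ is of type (b).
\end{proof}

\begin{lemma}\label{lem:local}
The functor $\sV_A\to\sG_R$ is fully faithful and lifts subobjects. Hence $\Loc_A$ is a Serre subcategory whose objects have finite length.
\end{lemma}

\begin{proof}
Let $V\in\Rep_{k_v}$ and $V'\in\Rep_{k_w}$ with $v,w\in S(A)$. If exactly one of the places is archimedean, every local homomorphism $V\to V'$ is zero. Otherwise there is an $r\in A_0$ with $|r|_v>1$ and $|r|_w>1$. Indeed, take $r=2$ in the archimedean case, and one of $a,b,a+b$ in the other, where $|a|_v>1$ and $|b|_w>1$. By the extension principle for $t=r^{-1}$, a morphism $[V]\to[V']$ comes from a unique continuous $R$-linear map $f\colon V\to V'$.

If $f\neq0$, then $v$ and $w$ have the same kernel $\fp$, and $f$ is $\kappa(\fp)$-linear. By continuity, $|z|_v<1$ implies $|z|_w<1$ for $z\in\kappa(\fp)$. So $v=w$, and $f$ is $k_v$-linear by density. This proves full faithfulness.

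Now let $V\in\sV_A$. A subobject of $[V]$ is $[M]$ for an injection $M\to V$. Since $V$ has no non-zero compact $A$-submodule, Theorem \ref{thm:structure} gives $[M]\in\Loc_A$. If $[M]\neq0$, it therefore contains $[V']$ for some non-zero subobject $V'\subseteq V$ in $\sV_A$. Pass to $V/V'$ and use induction on the length.
\end{proof}

\section{Setting up compact models}

Fix a stage $A$. Consider the compact $A$-modules $U$ equipped with an extension of the $A$-action on $[U]$ to an action of $R$. Their morphisms are the continuous $A$-linear maps with $R$-linear germ. They form an abelian category, in which the subobjects of $U$ are the closed submodules with $R$-stable germ.

A \emph{pair} $(M,W)$ consists of $M\in\LCA_R$ and a compact open $A$-submodule $W\subseteq M$. Since $[W]=[M]$, it makes $W$ an object of this category.

\begin{definition}
Let $\sC_A$ be the full subcategory of all quotients of such objects $W$. Let $\gamma\colon\sC_A\to\sG_R$ be the exact functor $U\mapsto[U]$.
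\end{definition}

By Lemma \ref{lem:retop}, each subobject of $W$ again comes from a pair. So $\sC_A$ is closed under subobjects, and is abelian.

Call $U$ \emph{profinite} if its open $A$-submodules form a neighbourhood basis. Equivalently, the Pontryagin dual $U^\vee$ is \emph{ind-finite}, that is, a union of finite $A$-submodules. Since $A$ is Noetherian, the profinite objects form a Serre subcategory $\sC_A^{pf}$. The kernel of $\gamma$ is the subcategory $\sC_A^{fin}$ of finite objects. It is a full subcategory of the finite $A$-modules.

\begin{theorem}\label{thm:models}
\begin{enumerate}
\item For $U\in\sC_A$ and $Y\subseteq\gamma U$ there is a subobject $U'\subseteq U$ such that $\gamma U'\subseteq Y$ and $Y/\gamma U'\in\Loc_A$.
\item If $\mathsf S\subseteq\sG_R$ is a Serre subcategory containing $\Loc_A$, then $\sC_A/\gamma^{-1}\mathsf S\to\sG_R/\mathsf S$ is an equivalence.
\end{enumerate}
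\end{theorem}

\begin{proof}
(1) By taking preimages and images we may assume $U=W$ for a pair $(M,W)$. Write $Y=[N]$ for an injection $N\to M$ in $\LCA_R$. Theorem \ref{thm:structure} gives $N'\to N$ and a compact open $A$-submodule $W'\subseteq N'$. Take $U'=W'\cap W$.

(2) By (1), the functor $\sC_A\to\sG_R/\mathsf S$ lifts subobjects. By Theorem \ref{thm:structure}, each $[M]$ is isomorphic in $\sG_R/\mathsf S$ to some $\gamma W$. Apply Lemma \ref{lem:lift}.
\end{proof}

\begin{lemma}\label{lem:pf}
Let $U\in\sC_A^{pf}$.
\begin{enumerate}
\item If $N\in\LCA_A$, then any $A$-linear isomorphism $[U]\cong[N]$ identifies an open submodule of $U$ with a compact open submodule of $N$.
\item Every subobject of $\gamma U$ is $\gamma U'$ for some $U'\subseteq U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The isomorphism is a local homeomorphism. On a small open submodule it is additive and commutes with a finite set of ring generators of $A$.

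(2) The subobject is $[N]$ for an injection $N\to U$. As $N$ is totally disconnected, we may assume it to be compact. For each ring generator $a$ of $A$, the germ of $a\colon N\to U/N$ is zero, so $N\cap a^{-1}N$ is open in $N$. Hence the intersection of $N$ with a small open submodule of $U$ is a submodule.
\end{proof}

Let $\Ad_A\subseteq\sG_R$ consist of the objects having a finite filtration whose graded pieces are of the form $[V]$ with $V\in\sV_A$, or $\gamma U$ with $U\in\sC_A^{pf}$. By Lemmas \ref{lem:local} and \ref{lem:pf} this is a Serre subcategory. Put
\[
\sC_A^{loc}=\gamma^{-1}\Loc_A,\qquad\sC_A^{ad}=\gamma^{-1}\Ad_A.
\]
The next three propositions produce the local, the global and the finite fields of the main theorem.

\begin{proposition}\label{prop:adelic}
We have $K(\Ad_A)\simeq\bigoplus_{v\in S(A)}K(\Rep_{k_v})\oplus K(\sC_A^{pf}/\sC_A^{fin})$.
\end{proposition}

\begin{proof}
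By Lemmas \ref{lem:lift}, \ref{lem:local} and \ref{lem:pf}(2), each category on the right is a full subcategory of $\Ad_A$ closed under subobjects and quotients. No two of them share a non-zero object, by Lemmas \ref{lem:local} and \ref{lem:pf}(1). Apply Lemma \ref{lem:dev}.
\end{proof}

Let $\fp$ be a prime of $Z$ such that $F=\kappa(\fp)$ is a global field, with ad\`ele ring $\mathbb A_F$. For $E\in\Rep_F$ we have the compact $R$-module
\[
\Theta(E):=E\otimes_F(\mathbb A_F/F)\cong\Hom_F(E,F)^\vee.
\]
Let $T$ be the finite set of places of $F$ which are unbounded on $A_0$, and let $\mathbb A_F^T$ denote the ad\`eles away from $T$. Since $F$ is discrete in $\mathbb A_F$,
\begin{equation}\label{eq:theta}
[\Theta(E)]\cong\bigoplus_{w\in T}[E\otimes_FF_w]\ \oplus\ [E\otimes_F\mathbb A_F^T].
\end{equation}
The module $E\otimes_F\mathbb A_F^T$ has a profinite open $A$-submodule. Hence $\Theta(E)\in\sC_A^{ad}$. If $\fp\notin\Gamma(A)$, then $\Theta(E)$ is profinite.

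\begin{proposition}\label{prop:global}
The functors $\Theta$ induce $\bigoplus_{\fp\in\Gamma(A)}K(\Rep_{\kappa(\fp)})\simeq K(\sC_A^{ad}/\sC_A^{pf})$.
\end{proposition}

\begin{proof}
(Step 1) For a pair $(M,W)$, let $c(W)$ be the intersection of the open $A$-submodules of $W$. By compactness, $W/c(W)$ is profinite. As $A$ is finite over $A_0$, each open $A_0$-submodule contains an open $A$-submodule. If $U\subseteq W$ is an open $A_0$-submodule and $a\in R$, then $W\cap a^{-1}U$ is another one. So $c(W)$ is a compact $R$-module.

It follows that the functor from compact $R$-modules to $\sC_A/\sC_A^{pf}$ satisfies all hypotheses of Lemma \ref{lem:lift}. Pontryagin duality therefore identifies $(\sC_A/\sC_A^{pf})^{op}$ with the category $\mathsf Q_A$ of right $R$-modules modulo those which are ind-finite over $A$.

(Step 2) We claim that all objects of $\sC_A^{ad}/\sC_A^{pf}$ have finite length. Let $\mathsf S$ be the Serre subcategory generated by $\gamma\sC_A^{pf}$. All objects of $\Ad_A/\mathsf S$ have finite length, so it suffices to show that $\gamma U\in\mathsf S$ forces $U$ to be profinite.

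Filter $\gamma U$ by germs of profinite objects, and let $Y$ be the first step. It has no non-zero quotient in $\Loc_A$, so $Y=\gamma U'$ with $U'\subseteq U$ by Theorem \ref{thm:models}(1). By Lemma \ref{lem:pf}(1), $U'$ is profinite. Pass to $U/U'$ and use induction.

(Step 3) Let $D$ be a right $R$-module which is simple in $\mathsf Q_A$ and satisfies $D^\vee\in\sC_A^{ad}$. The elements with finite $A_0$-span form an $R$-submodule. Dividing by it, we may assume that there are none besides $0$. By simplicity, each $z\in Z$ then acts either as zero, or injectively with ind-finite cokernel. So the annihilator $\fp\subseteq Z$ of $D$ is prime, and $D\to D\otimes_Z\kappa(\fp)$ is an isomorphism in $\mathsf Q_A$. We may thus assume that $D$ is a vector space over $F=\kappa(\fp)$.

The image of $A_0$ in $F$ is infinite, as $D$ is not ind-finite. Choose $r\in A_0$ such that the image of $B=\bZ[r]$ is infinite and has a global fraction field $F_0$. We apply Step 2 to the ring $B$, regarded as a stage of itself. Restriction of scalars $\sG_R\to\sG_B$ sends $\Ad_A$ into the corresponding subcategory for $B$. This is clear for profinite objects. For $V\in\Rep_{k_v}$ there are two cases. If $v$ is bounded on $B$, then $V$ has a profinite open $B$-submodule. If not, then $v(B)$ generates a dense subfield of a local field $k'\subseteq k_v$, and $V$ is finite-dimensional over $k'$.

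Consequently, $D$ has finite length modulo ind-finite $B$-modules. It is a direct sum of copies of $F_0$, which is not ind-finite, so $\dim_{F_0}D<\infty$. Hence $F$ is a global field, $\fp\in\Gamma(A)$, and $D^\vee$ lies in the image of $\Theta$.

(Step 4) Let $\fp\in\Gamma(A)$ and $F=\kappa(\fp)$. The image $\bar A_0\subseteq F$ is a finitely generated domain of dimension one, and $F$ is algebraic over its fraction field. Let $D$ be a right $R\otimes_ZF$-module and $D'$ an $R$-submodule. Then $FD'/D'$ is torsion over $\bar A_0$, and hence ind-finite. On the other hand, $D$ is ind-finite only if it is zero.

By Lemma \ref{lem:lift}, $\Theta$ therefore embeds $\Rep_F$ fully faithfully in $\sC_A^{ad}/\sC_A^{pf}$, with image closed under subobjects and quotients. The annihilator in $Z$ of a non-zero object of this image is $\fp$, so different primes share no such object. By Steps 2 and 3, Lemma \ref{lem:dev} applies.
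\end{proof}

Every simple $A$-module $x$ is finite, and $\kappa(x):=\End_A(x)$ is a finite field. Call $x$ \emph{visible} if it is a composition factor
\begin{itemize}
\item of a finite $A$-submodule of a discrete $R$-module, or
\item of $L/L'$, where $L'\subseteq L$ are compact open $A$-submodules of some $V\in\Rep_{k_v}$, for a place $v$ of $Z$.
\end{itemize}
Let $X(A)$ be the set of isomorphism classes of visible simple modules. Suppose $R$ is commutative and $x=A/\fm$. Then the first condition means $\fm R\neq R$, and the second means that $\fm$ is the centre of $v$. So we recover the set $X(A)$ of the introduction.

\begin{proposition}\label{prop:finite}
The simple objects of $\sC_A^{fin}$ are the visible simple modules. Hence $K(\sC_A^{fin})\simeq\bigoplus_{x\in X(A)}K(\kappa(x))$.
\end{proposition}

\begin{proof}
Visible modules are subquotients of pairs by definition. Conversely, let $(M,W)$ be a pair such that $W$ has a simple quotient $x$, and suppose that $x$ is not visible. Let $\fm\subseteq A_0$ be its annihilator.

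(Step 1) After dividing by $c(W)$, we may assume that $W$ is profinite. The elements $m\in M$ with $\fm^nm\to0$ form an $R$-submodule. It meets $W$ in the pro-$\fm$ factor of $W$, so it is closed, and we may replace $M$ by it. Now $\hat A=\varprojlim A/\fm^nA$ acts on $M$ and preserves closed $A$-submodules.

Lift the central idempotent belonging to $x$ from the semisimple quotient of $A/\fm A$ to an idempotent $e\in\hat A$. It acts as the identity on $x$ and kills the other simple $\hat A$-modules. So $eW\neq0$. Since $x$ is not visible, $e$ kills every $R$-module which is $\fm$-power torsion.

(Step 2) Choose $e_0\in A$ congruent to $e$ modulo $\fm\hat A$. Since $e$ kills $R/\fm R$, we have $e_0\in\fm R$. So $e_0\in\fm B$ for some stage $B\supseteq A$. Any compact $B$-submodule $N\subseteq M$ then satisfies $eN\subseteq\fm N$, and therefore $eN\subseteq\bigcap_n\fm^nN=0$.

By Theorem \ref{thm:structure} for the stage $B$, there is such an $N$ with $[M]/[N]\in\Loc_B$. By Lemma \ref{lem:pf}(2) we get a filtration $W_0\subseteq\dots\subseteq W_n=W$ with $[W_0]=[N]$ and $[W_j/W_{j-1}]\cong[V_j]$, where $V_j\in\Rep_{k_{v_j}}$. By Lemma \ref{lem:pf}(1), an open submodule of $W_j/W_{j-1}$ is isomorphic to a compact open $A$-submodule of $V_j$. It is killed by $e$, because $x$ is not visible. Also $e$ kills the open submodule $W_0\cap N$ of $W_0$.

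Thus $eW$ is a finite $A_0$-module. It lies in the $\fm$-power torsion submodule of $M$, which $e$ kills. Hence $eW=e(eW)=0$, a contradiction. The last claim follows from Lemma \ref{lem:dev}.
\end{proof}

\section{Proof of the main theorem}

For stages $A\subseteq B$, restriction of scalars gives an exact functor $\sC_B\to\sC_A$ over $\sG_R$. It preserves profinite objects. If $v\in S(B)\setminus S(A)$, then each $V\in\Rep_{k_v}$ has a profinite open $A$-submodule. So $\Ad_B\subseteq\Ad_A$, and we get three inverse systems of spectra:
\begin{align*}
\Gl_A&:=\cofib\big(K(\sC_A^{pf})\to K(\sC_A^{ad})\big),\\
\J_A&:=\cofib\big(K(\sC_A^{pf})\to K(\Ad_A)\big),\\
\Cl_A&:=\cofib\big(K(\sC_A)\to K(\sG_R)\big).
\end{align*}
By Theorem \ref{thm:models}(2) for $\mathsf S=\Ad_A$ and localization, $\Cl_A$ is also the cofiber of $K(\sC_A^{ad})\to K(\Ad_A)$. Hence there is a fiber sequence
\begin{equation}\label{eq:stage}
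\Gl_A\longrightarrow\J_A\longrightarrow\Cl_A,
\end{equation}
natural in $A$. The cofiber of $K(\sC_A^{pf})\to K(\sC_A^{pf}/\sC_A^{fin})$ is $\Sigma K(\sC_A^{fin})$. So Propositions \ref{prop:adelic}, \ref{prop:global} and \ref{prop:finite} give
\begin{equation}\label{eq:terms}
\Gl_A\simeq\bigoplus_{\fp\in\Gamma(A)}K(\Rep_{\kappa(\fp)}),\qquad
\J_A\simeq\bigoplus_{v\in S(A)}K(\Rep_{k_v})\oplus\bigoplus_{x\in X(A)}\Sigma K(\kappa(x)).
\end{equation}
Proposition \ref{prop:germs} provides a canonical map
\begin{equation}\label{eq:comparison}
K(\LCA_R)\longrightarrow\varprojlim_A\Cl_A,
\end{equation}
with fiber $\varprojlim_AK(\sC_A)$. No countability has been used so far.

For the rest of this section let $R$ be countable, and choose a cofinal sequence of stages $A_1\subseteq A_2\subseteq\cdots$. Put $\sC=\prod_j\sC_{A_j}$, and let $\sigma$ be the endofunctor of $\sC$ given by $(\sigma U)_j=U_{j+1}|_{A_j}$. A single $\sC_A$ has no evident infinite products, but the tower does have them:

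\begin{lemma}\label{lem:swindle}
There is an exact endofunctor $\Pi$ of $\sC$ with $\Pi\cong\mathrm{id}\oplus\sigma\Pi\cong\mathrm{id}\oplus\Pi\sigma$. Consequently,
\[
\varprojlim_jK(\sC_{A_j})=0\qquad\text{and}\qquad\varprojlim_j\bK(\sC_{A_j})=0.
\]
\end{lemma}

\begin{proof}
Let $(\Pi U)_i$ be the compact $A_i$-module $\prod_{j\geq i}U_j$. Given $a\in R$, choose $n\geq i$ with $a\in A_n$ and write
\[
\Big[\prod_{j\geq i}U_j\Big]=\bigoplus_{i\leq j<n}[U_j]\ \oplus\ \Big[\prod_{j\geq n}U_j\Big].
\]
The element $a$ acts on each $[U_j]$ by hypothesis, and on the last summand through its $A_n$-module structure. The resulting endomorphism is independent of $n$. This defines an $R$-action, functorial in $U$.

Present $U_j$ as a quotient of a pair $(M_j,W_j)$ for the stage $A_j$. Each $a\in R$ preserves all but finitely many $W_j$. So the restricted product $\prod'_{j\geq i}(M_j:W_j)$ is a locally compact $R$-module. Its compact open $A_i$-submodule $\prod_{j\geq i}W_j$ maps onto $(\Pi U)_i$, with $R$-linear germ. Hence $(\Pi U)_i\in\sC_{A_i}$. Products of compact modules are exact, and the two isomorphisms come from splitting off the first factor.

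By additivity, $1-\sigma$ is invertible on $K(\sC)$ and on $\bK(\sC)$, with inverse $\Pi$. Both $K$ and $\bK$ commute with arbitrary products of exact categories \cite[Theorems 4.1 and 1.2]{KW}. So the fibers of $1-\sigma$ are the two homotopy limits.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a countable ring which is locally finite over a central subring. There is a canonical fiber sequence
\[
\varprojlim_A\Gl_A\longrightarrow\varprojlim_A\J_A\longrightarrow K(\LCA_R),
\]
where $A$ runs through the stages, and $\Gl_A$ and $\J_A$ are given by \eqref{eq:terms}. Moreover, $\bK_n(\LCA_R)=0$ for $n<0$, so that $K(\LCA_R)\simeq\bK(\LCA_R)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:swindle}, the map \eqref{eq:comparison} is an equivalence. Take the limit of \eqref{eq:stage} to obtain the fiber sequence.

A small stable $\infty$-category with a bounded $t$-structure and Noetherian heart has no negative $K$-groups \cite[Theorem 1.2]{AGH}. This applies to $D^b_{\mathsf S}(\mathsf A)$ whenever the objects of $\mathsf S$ have finite length. Dividing out such an $\mathsf S$ therefore does not change $\bK_n$ for $n<0$.

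The objects of $\sC_A^{fin}$ and $\Loc_A$ have finite length. So do those of $\sC_A^{loc}/\sC_A^{fin}$, which has a faithful exact functor to $\Loc_A$. By Theorem \ref{thm:models}(2) for $\mathsf S=\Loc_A$, the map $\bK_n(\sC_A)\to\bK_n(\sG_R)$ is thus an isomorphism for all $A$ and all $n<0$. Hence
\[
\bK_n(\LCA_R)\cong\varprojlim_j\bK_n(\sC_{A_j})\qquad(n<0).
\]
By the Milnor sequence this is a quotient of $\pi_n\varprojlim_j\bK(\sC_{A_j})=0$. In degrees $n\geq0$ the two theories agree, as $\LCA_R$ is idempotent complete.
\end{proof}

For commutative $R$ we have $K(\Rep_k)=K(k)$, so Theorem \ref{thm:intro} follows. It remains to describe the maps. For a place $v\notin S(A)$ with centre $x$, let
\[
\partial_v\colon K(k_v)\longrightarrow\Sigma K(\kappa(x))
\]
be the boundary map for the valuation ring $\cO_v\subseteq k_v$, followed by the transfer from its residue field to $\kappa(x)$.

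\begin{proposition}\label{prop:maps}
Let $R$ be commutative and $A\subseteq B$. Up to homotopy, the following hold.
\begin{enumerate}
\item The map $\Gl_B\to\Gl_A$ is the projection.
\item The map $\J_B\to\J_A$ is the identity on $K(k_v)$ for $v\in S(A)$, is $\partial_v$ for $v\in S(B)\setminus S(A)$, and is the transfer to $\kappa(y\cap A)$ on $\Sigma K(\kappa(y))$.
\item On the summand $K(F)$, $F=\kappa(\fp)$, the map $\Gl_A\to\J_A$ is a sum over the places $w$ of $F$. It consists of the base changes $K(F)\to K(F_w)$ for $w\in S(A)$, and of their composites with $\partial_w$ for $w\notin S(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functor $\Theta$ does not depend on the stage, and it takes values in $\sC_A^{pf}$ if $\fp\notin\Gamma(A)$. This gives (1).

For $v\notin S(A)$, a finitely generated $\cO_v$-module is an object of $\sC_A^{pf}$, being a quotient of the pair $(k_v^n,\cO_v^n)$. This maps the localization sequence of $\cO_v$ to that of $\sC_A^{fin}\subseteq\sC_A^{pf}$, and on finite modules it is restriction of scalars. Naturality of boundary maps identifies the map on $K(k_v)$ with $\partial_v$. The other assertions of (2) hold by construction.

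For (3) use \eqref{eq:theta}. The summands with $w\in T$ give the base changes. The last summand is treated as before: profinite completion maps the localization sequence of the Dedekind ring of $T$-integers of $F$ to that of $\sC_A^{fin}\subseteq\sC_A^{pf}$.
\end{proof}

The same mechanism works for any localizing invariant, provided that the products are kept inside it. Put $\sG'=\prod_j\sG_R$, with shift $\sigma$, and consider the Serre subcategories $\sC^{loc}=\prod_j\sC^{loc}_{A_j}\subseteq\sC$ and $\Loc=\prod_j\Loc_{A_j}\subseteq\sG'$.

\begin{theorem}\label{thm:localizing}
Let $R$ be as in Theorem \ref{thm:main} and let $\cE$ be a localizing invariant. There are fiber sequences
\[
\cE\big(D^b_{\sC^{loc}}(\sC)\big)\longrightarrow\cE\big(D^b_{\Loc}(\sG')\big)\longrightarrow Y,\qquad
\cE(\LCA_R)\longrightarrow Y\overset{1-\sigma}{\longrightarrow}Y.
\]
If $R$ is itself a stage, there is also a fiber sequence
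\begin{equation}\label{eq:onestage}
\cE\big(D^b_{\sC_R^{loc}}(\sC_R)\big)\longrightarrow\cE\big(D^b_{\Loc_R}(\sG_R)\big)\longrightarrow\cE(\LCA_R).
\end{equation}
\end{theorem}

\begin{proof}
Define $Y=\cofib(\cE(\sC)\to\cE(\sG'))$. The proof of Theorem \ref{thm:models} works factor by factor and gives $\sC/\sC^{loc}\simeq\sG'/\Loc$. This yields the first sequence.

On $\cE(\sC)$ the map $1-\sigma$ is invertible, by Lemma \ref{lem:swindle}. For $\sG'$, let $\Delta\colon\sG_R\to\sG'$ be the diagonal, let $p$ be the first projection, and put $(\rho X)_i=\bigoplus_{j<i}X_j$. Then
\[
\sigma\Delta=\Delta,\quad p\Delta=\mathrm{id},\quad\sigma\rho\cong\rho\oplus\mathrm{id}\cong\rho\sigma\oplus\Delta p.
\]
So $1-\sigma$ is split surjective on $\cE(\sG')$, with fiber $\cE(\sG_R)$. With Proposition \ref{prop:germs} this gives the second sequence.

If $R$ is a stage, then $\sC_R$ is the category of all compact $R$-modules. It has infinite products, so $\cE(\sC_R)=0$, and \eqref{eq:onestage} follows from Theorem \ref{thm:models}(2).
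\end{proof}

For $R=\cO$, the category $\sC_R^{loc}$ is dual to the finitely generated modules, so the first term of \eqref{eq:onestage} is $\cE(\cO)$. The vector $\cO$-modules are projective in $\LCA_\cO$ \cite[\S2]{B17} and have no non-zero maps to discrete modules, so they remain projective in $\sG_\cO$. The second term is therefore $\cE(\bR)^r\oplus\cE(\mathbb C)^s$, as in the theorem of Clausen and Braunling.

\section{Class groups}

\begin{corollary}\label{cor:milnor}
For $R$ as in Theorem \ref{thm:main} and every $n$, there is an exact sequence
\[
0\longrightarrow{\varprojlim_A}^{1}\,\pi_{n+1}\Cl_A\longrightarrow K_n(\LCA_R)\longrightarrow\varprojlim_A\pi_n\Cl_A\longrightarrow0.
\]
If $R$ is commutative, then
\begin{align*}
\pi_0\Cl_A&=\coker\Big(\bigoplus_{\fp\in\Gamma(A)}\bZ\longrightarrow\bigoplus_{v\in S(A)}\bZ\Big),\\
\pi_1\Cl_A&=\coker\Big(\bigoplus_{\fp\in\Gamma(A)}\kappa(\fp)^\times\longrightarrow\bigoplus_{v\in S(A)}k_v^\times\oplus\bigoplus_{x\in X(A)}\bZ\Big).
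\end{align*}
\end{corollary}

\begin{proof}
The first claim is the Milnor sequence. Each $\fp\in\Gamma(A)$ is the kernel of at least one place in $S(A)$, so $\pi_0\Gl_A\to\pi_0\J_A$ is injective. Now use \eqref{eq:stage}.
\end{proof}

The presentation of $\pi_1\Cl_A$ has the shape of Wiesend's id\`ele class group \cite{Wie}. Thus $K_1(\LCA_R)$ surjects onto a limit of such class groups, and $K_0(\LCA_R)$ contains their derived limit.

\begin{example}[Rings of integers of infinite degree]
Let $F/\mathbb Q$ be algebraic of infinite degree and $R=\cO_F$. The stages $\cO_E$, for number fields $E\subseteq F$, are cofinal. No residue field of $R$ is global. The set $S(\cO_E)$ consists of the archimedean places of $F$, and $X(\cO_E)$ of all maximal ideals of $\cO_E$. As $S(\cO_E)$ is independent of $E$, the splitting in Proposition \ref{prop:adelic} is natural in $E$. This proves \eqref{eq:infinite}. Since norms between finite fields are surjective, we get
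\[
K_0(\LCA_{\cO_F})\cong\bigoplus_{v\mid\infty}\bZ\oplus{\varprojlim_E}^{1}\operatorname{Div}(\cO_E),\qquad
K_1(\LCA_{\cO_F})\cong\bigoplus_{v\mid\infty}F_v^\times\oplus\varprojlim_E\operatorname{Div}(\cO_E),
\]
where the divisor groups are connected by norm maps.
\end{example}

\begin{example}[A universal coefficient sequence]\label{ex:uct}
Let $R$ be the union of an ascending sequence of subalgebras $A$, each a finite product of matrix algebras over $\bF_q$. There are no places and no global primes, and all simple $A$-modules are visible because $A\subseteq R$. Tensoring with projective right modules gives
\[
\pi_n\Cl_A\cong\Hom(K_0(A),K_{n-1}(\bF_q)),
\]
naturally in $A$. As the groups $K_0(A)$ are free, Corollary \ref{cor:milnor} becomes
\[
0\to\Ext(K_0(R),K_n(\bF_q))\to K_n(\LCA_R)\to\Hom(K_0(R),K_{n-1}(\bF_q))\to0.
\]
For $R=\varinjlim M_{n!}(\bF_q)$ we get $K_0(\LCA_R)\cong\Ext(\mathbb Q,\bZ)\neq0$, although $\pi_0\Cl_A=0$ at each stage. So the derived limit cannot be omitted.
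\end{example}

\section{Comparison with the uncountable case}

\begin{theorem}\label{thm:uncountable}
Let $R=\bF_2[e_\alpha:\alpha<\omega_1]/(e_\alpha^2-e_\alpha)$. Then the map \eqref{eq:comparison} is not surjective on $\pi_1$.
\end{theorem}

\begin{proof}
(Step 1) The stages are the finite subrings $A$. The sets $\Gamma(A)$ and $S(A)$ are empty, and every simple $A$-module is visible. The same is true for the ring $A$ in place of $R$. So restriction of scalars identifies \eqref{eq:comparison} with the map $K(\LCA_R)\to\varprojlim_AK(\LCA_A)$.

An idempotent $e$ defines an exact functor $M\mapsto eM$ to $\LCA_{\bF_2}$, which we write as $\xi\mapsto e\xi$ on $K$-groups. These functors give
\[
K_n(\LCA_A)\cong\Hom(K_0(A),K_n(\LCA_{\bF_2})).
\]
The groups $K_0(A)$ are free. Their colimit $K_0(R)$ is free on the products $e_I=\prod_{\alpha\in I}e_\alpha$ over finite sets $I$. So all higher derived limits vanish, and
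\[
\pi_1\varprojlim_A\Cl_A\cong\Hom(K_0(R),K_1(\LCA_{\bF_2})).
\]
In other words, an element of the target is an arbitrary family of classes in $K_1(\LCA_{\bF_2})$ indexed by the sets $I$. The image of $\xi\in K_1(\LCA_R)$ is the family $(e_I\xi)_I$.

(Step 2) Every element of $K_1$ of an exact category is represented by two short exact sequences $M'\overset{i}{\hookrightarrow}M\overset{q}{\twoheadrightarrow}M''$ on the same three objects \cite{Ne}. Haar measure defines a homomorphism $\lambda\colon K_1(\LCA_{\bF_2})\to\bZ$, which compares the Fubini isomorphisms of the two sequences. Explicitly, choose compact open subgroups $U',U,U''$ of $M',M,M''$, and write
\[
\langle X:Y\rangle=\dim X/(X\cap Y)-\dim Y/(X\cap Y).
\]
Then $\lambda$ is the difference between the two values of $\langle i^{-1}U:U'\rangle+\langle qU:U''\rangle$. It takes the value $\pm1$ on multiplication by $t$ on $\bF_2((t))$, so it is surjective.

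Represent $\xi\in K_1(\LCA_R)$ in this way, and choose $U',U,U''$. For $e\in R$, compute $\lambda(e\xi)$ using $eU',eU,eU''$. Each of the two sequences contributes
\[
\langle i^{-1}(eU):e\,i^{-1}U\rangle+\langle e\,i^{-1}U:eU'\rangle+\langle e\,qU:eU''\rangle.
\]
The last two terms are bounded independently of $e$, because
\[
|\langle eX:eY\rangle|\leq\dim(X+Y)/(X\cap Y).
\]
The first term lies between $0$ and $d(e):=\dim(eU+U)/U$, because
\[
i^{-1}(eU\cap U)\subseteq e\,i^{-1}U\subseteq i^{-1}(eU).
\]
Hence $|\lambda(e\xi)|\leq c+d(e)$ for a constant $c$.

(Step 3) We have $d(ef)\leq d(e)+d(f)$. As $\omega_1$ is uncountable, there are an integer $n$ and an infinite set of indices $\alpha$ with $d(e_\alpha)\leq n$. For finite subsets $I$ of this set we obtain $|\lambda(e_I\xi)|\leq c+n|I|$. Therefore a family whose $I$-th member has $\lambda$-value $|I|^2$ does not come from any $\xi$.
\end{proof}

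\end{document}
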